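\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}

\title[A short proof of universality for branching processes]
{A short proof of universality for critical Galton-Watson processes and CSBPs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J80; Secondary 60F05}
\keywords{Galton-Watson processes, CSBPs, universal laws, branching mechanisms}

\begin{abstract}
Iyer, Leger and Pego showed that a single critical Galton-Watson process can have every finite critical or subcritical continuous-state branching process (CSBP) as a subsequential scaling limit, and that a single critical CSBP can do the same. We give a short, self-contained proof of both results, with explicit scales. One lacunary series is the branching mechanism of both universal processes, so nothing has to be discretized and no convergence theory for L\'evy triples is needed. We also show that the closure of the set of universal family-size distributions consists exactly of the distributions with mean at most one. This corrects the density assertion that accompanies the original theorem.
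\end{abstract}

\maketitle

\section{Introduction.}\label{s:intro}

In 1940, Doeblin~\cite{Doe40} found a probability law whose convolution powers, suitably centered and scaled, approach any prescribed infinitely divisible law along some subsequence. The idea behind these ``universal laws'', as explained by Feller~\cite[XVII.9]{Fel71}, is to store a dense sequence of targets at scales so far apart that each rescaling sees only one of them.

For branching populations, the part of the infinitely divisible laws is played by continuous-state branching processes (CSBPs). By work of Lamperti~\cite{Lam67} and Grimvall~\cite{Gri74}, these are the scaling limits of sequences of Galton-Watson processes, where the family-size distribution may change along the sequence. Following an adaptation of Doeblin's idea to coagulation equations by Menon and Pego~\cite[\S7]{MP08}, Iyer, Leger and Pego~\cite{ILP16} discovered that one fixed distribution already produces all critical and subcritical limits. The purpose of this note is to give a short proof of their result.

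\subsection*{Summary of results.}
We prove the two main theorems of~\cite{ILP16}. Their precise forms are Theorems~\ref{t:GW} and~\ref{t:CSBP} below.

\begin{theorem}\label{t:introGW}
Some critical Galton-Watson process has \emph{every} almost surely finite, critical or subcritical CSBP among its subsequential scaling limits.
\end{theorem}

\begin{theorem}\label{t:introCSBP}
Some almost surely finite critical CSBP has the same property.
\end{theorem}

\subsubsection*{One branching mechanism for both processes.}
Take a dense sequence of branching mechanisms with $\Psi_j(q)\le j\min(q,q^2)$, and set
\begin{equation}\label{e:intro}
  \Psi_\star(q)=\sum_{j\ge1}\tau_j^3\,\Psi_j(q/\tau_j^2)\,,
  \qquad \tau_j=2^{-j^2}\,.
\end{equation}
The universal CSBP has branching mechanism $\Psi_\star$, and the universal Galton-Watson process has generating function $z+\Psi_\star(1-z)$. When population is scaled by $\tau_k^2$ and time by $\tau_k$, both processes have exactly the same rescaled mechanism, and it lies within $2^{1-k}(q+q^2)$ of $\Psi_k(q)$. One application of Gronwall's inequality then proves both theorems.

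\subsubsection*{Comparison with earlier work.}
The proof in~\cite{ILP16}, which is the only one we know, works with L\'evy triples. It builds a universal triple by a packing lemma, shows that universality depends only on the tail, and moves the L\'evy measure onto the integers. It then shows that the moved measure is still universal, and that convergence of such measures implies convergence of the discrete branching mechanisms. Two continuity theorems for Bernstein transforms connect these steps. Here the packing is the explicit series~\eqref{e:intro}, and the other steps are not needed. (The tools of~\cite{ILP16} also give necessary conditions for convergence, which we neither use nor reprove.)

Our ingredients have clear precedents. The series is a version of Doeblin's construction and of the packing lemmas in~\cite{MP08,ILP16}. Generating functions of the form $z+\Psi(1-z)$ are a standard way to approximate a given CSBP by a \emph{varying} sequence of Galton-Watson processes; see Li~\cite[proof of Proposition~2.1.4]{Li12}. The convergence argument is also standard, and versions appear in~\cite[\S2.1]{Li12} and~\cite[\S6]{ILP16}. What we add is the observation that this generating function, applied once to the whole series, removes the discretization problem, together with a choice of scales that makes the packing a one-line estimate.

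\subsubsection*{Density of universal distributions.}
The precise form of Theorem~\ref{t:introGW} in~\cite[\S8]{ILP16} also asserts that universal family-size distributions are dense among \emph{all} probability measures on $\N_0=\{0,1,2,\dots\}$. As stated this is false, since no distribution with mean greater than one is a limit of universal ones. We prove this, and we prove density among all the remaining distributions.

\smallskip
Section~\ref{s:mech} fixes notation, and Section~\ref{s:limits} proves the convergence criterion. Sections~\ref{s:GW} and~\ref{s:CSBP} prove the two theorems. Beyond the classical description of CSBPs, which gives meaning to the statements, we use only textbook facts such as Gronwall's inequality and the continuity theorem for Laplace transforms.

\section{Branching mechanisms and rescaled processes.}\label{s:mech}

Throughout, we write
\[
  \ell(z)=e^{-z}-1+z\,,
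  \qquad\text{so that}\qquad
  0\le\ell(z)\le z\wedge z^2\quad\text{for } z\ge0\,.
\]
Let $\M$ be the set of functions on $[0,\infty)$ of the form
\begin{equation}\label{e:Psi}
  \Psi(q)=\frac12\alpha_0q^2+\alpha_\infty q
    +\int_{(0,\infty)}\frac{\ell(qx)}{x}\,d\mu(x)\,,
\end{equation}
where $\alpha_0,\alpha_\infty\ge0$ and $\mu$ is a nonnegative measure with $\int(x\wedge1)\,d\mu(x)<\infty$. We have $\Psi(0)=0$, and
$\Psi'(q)=\alpha_0q+\alpha_\infty+\int(1-e^{-qx})\,d\mu(x)$
is continuous, nonnegative and nondecreasing. Hence
\begin{equation}\label{e:ode}
  \vp_t(q)=q-\int_0^t\Psi(\vp_s(q))\,ds
\end{equation}
has a unique solution, which lies in $[0,q]$ and is continuous in $(t,q)$.

The CSBP with \emph{branching mechanism} $\Psi$ is the Markov process $Z_t(x)$, started from $x\ge0$, whose transition laws are given by
\[
  \E\,e^{-qZ_t(x)}=e^{-x\vp_t(q)}\,.
\]
It is classical that this process exists for every $\Psi\in\M$, and that these are exactly the almost surely finite critical or subcritical CSBPs (see~\cite[Ch.~12]{Kyp14} or~\cite[Ch.~2]{Li12}). The process is critical when $\Psi'(0)=\alpha_\infty=0$.

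Next, let $X_n(i)$ be a Galton-Watson process started from $i$ individuals, with family-size distribution $\hat\pi$ and generating function $G(z)=\sum_j\hat\pi(j)z^j$. Then $\E\,z^{X_n(i)}=G_n(z)^i$, where $G_n$ is the $n$-th iterate of $G$. The process is critical when $\hat\pi$ has mean one, and in that case $G(z)\ge z$ on $[0,1]$ by convexity. Following~\cite{ILP16}, we call
\begin{equation}\label{e:Psihat}
  \hat\Psi(s)=G(1-s)-1+s\,,\qquad 0\le s\le1\,,
\end{equation}
the \emph{branching mechanism} of $X$.

Given positive sequences $h_k,\tau_k\to0$, we rescale the two kinds of process by
\begin{equation}\label{e:Y}
  Y^{(k)}_t(x)=h_kX_{\floor{t/\tau_k}}\bigl(\floor{x/h_k}\bigr)
  \qquad\text{or}\qquad
  Y^{(k)}_t(x)=h_kZ_{t/\tau_k}(x/h_k)\,.
\end{equation}
As usual, different initial values are coupled so that increments in $x$ over disjoint intervals are independent copies of the process, each started from the corresponding increment of the initial value.

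\begin{definition}\label{d:univ}
A Galton-Watson process or CSBP is \emph{universal} with scales $(h_k)$, $(\tau_k)$ if, for every $\Psi\in\M$, there is a subsequence along which the finite-dimensional distributions of $Y^{(k)}$ converge to those of the CSBP with branching mechanism $\Psi$. A family-size distribution is universal if its Galton-Watson process is.
\end{definition}

\section{Scaling limits of critical branching processes.}\label{s:limits}

One sufficient condition for convergence covers both kinds of process.

\begin{proposition}\label{p:conv}
Let $\Phi$ be the branching mechanism of a critical Galton-Watson process or a critical CSBP. Let $h_k,\tau_k\to0$ and $\Psi\in\M$, and suppose that
\[
  \Phi_k(q):=\frac{\Phi(h_kq)}{h_k\tau_k}\to\Psi(q)
  \qquad\text{locally uniformly on }[0,\infty)\,.
\]
Then the finite-dimensional distributions of $Y^{(k)}$ converge to those of the CSBP $Z$ with branching mechanism $\Psi$.
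\end{proposition}

\begin{proof}
We drop the index $k$ from $h$, $\tau$ and $Y$. Put $[t]=\tau\floor{t/\tau}$ in the Galton-Watson case and $[t]=t$ in the CSBP case. Define $v_t(q)$ by $\E\,e^{-qY_t(h)}=e^{-hv_t(q)}$. By the branching property, $\E\,e^{-qY_t(y)}=e^{-yv_t(q)}$ for every $y$ in the state space of $Y$.

\smallskip
1. We show that $v_t(q)\to\vp_t(q)$ locally uniformly in $(t,q)$. For each $q\ge0$ there is a function $u$ with values in $[0,q]$ such that
\begin{equation}\label{e:u}
  u(t)=u(0)-\int_0^{[t]}\Phi_k(u(s))\,ds\,,
  \qquad |u(t)-v_t(q)|\le hq^2\,.
\end{equation}
For a CSBP, take $u(t)=v_t(q)$ and rescale the equation~\eqref{e:ode} for $\Phi$. For a Galton-Watson process, take
\[
  u(t)=\frac{1-G_{\floor{t/\tau}}(e^{-hq})}{h}=\frac{1-e^{-hv_t(q)}}{h}\,.
\]
By~\eqref{e:Psihat} we have $u(t+\tau)=u(t)-\tau\Phi_k(u(t))$, which sums to the identity in~\eqref{e:u}. Since $G(z)\ge z$, we have $0\le u(t)\le v_t(q)\le q$, and so $v_t(q)-u(t)=\ell(hv_t(q))/h\le hq^2$.

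Now let $q\le Q$ and $t\le T$, with $k$ so large that $hQ\le1$. Subtracting~\eqref{e:ode} from~\eqref{e:u}, and using $v_0(q)=q$, gives
\[
  |u(t)-\vp_t(q)|\le\eps_k+\Psi'(Q)\int_0^t|u(s)-\vp_s(q)|\,ds\,,
\]
where
\[
  \eps_k=hQ^2+\tau\Psi(Q)+T\sup_{[0,Q]}|\Phi_k-\Psi|\to0\,.
\]
By Gronwall's inequality, $|v_t(q)-\vp_t(q)|\le hQ^2+\eps_ke^{\Psi'(Q)T}\to0$.

\smallskip
2. Let $0=t_0\le t_1\le\dots\le t_m$ and $q_1,\dots,q_m\ge0$, and put $s_i=[t_i]-[t_{i-1}]$. The Markov property gives
\[
  -\log\E\,e^{-\sum_iq_iY_{t_i}(x)}
  =Y_0(x)\,v_{s_1}\bigl(q_1+v_{s_2}(q_2+\dots+v_{s_m}(q_m)\cdots)\bigr)\,.
\]
The same formula holds for $Z$, with $x$, $\vp$ and $t_i-t_{i-1}$ in place of $Y_0(x)$, $v$ and $s_i$. Since $Y_0(x)\to x$ and $s_i\to t_i-t_{i-1}$, step~1 and the continuity of $\vp$ show that the joint Laplace transforms converge. Hence the joint laws converge. The same argument applies to the independent increments in $x$, and so gives joint convergence for several initial values.
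\end{proof}

\section{Universal Galton-Watson family-size distributions.}\label{s:GW}

The following is the precise form of Theorem~\ref{t:introGW}. Probability measures on $\N_0$ carry the weak-$\star$ topology, that is, the topology of pointwise convergence.

\begin{theorem}\label{t:GW}
Let
\begin{equation}\label{e:scales}
  \tau_k=2^{-k^2}\,,\qquad h_k=\tau_k^2\,.
\end{equation}
\begin{enumerate}
\item[(i)] There is a critical family-size distribution that is universal with these scales.
\item[(ii)] Every probability measure on $\N_0$ with mean at most one is a limit of such distributions.
\item[(iii)] No probability measure on $\N_0$ with mean greater than one is a limit of universal distributions, even if these may be noncritical and may each use their own scales.
\end{enumerate}
\end{theorem}

The theorem rests on the existence of a universal branching mechanism.

\begin{proposition}\label{p:mech}
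There is a measure $\mu_\star$ on $(0,\infty)$, of total mass less than one, such that
\[
  \Psi_\star(q)=\int_{(0,\infty)}\frac{\ell(qx)}{x}\,d\mu_\star(x)
\]
has the following property. With $\tau_k=2^{-k^2}$, every $\Psi\in\M$ is the locally uniform limit of a subsequence of the functions $\tau_k^{-3}\Psi_\star(\tau_k^2q)$.
\end{proposition}

We first deduce the theorem, and then construct $\Psi_\star$.

\begin{proof}[Proof of Theorem~\ref{t:GW}]
(i) Put $G_\star(z)=z+\Psi_\star(1-z)$ for $0\le z\le1$. Integrating the expansion
\[
  \frac{\ell((1-z)x)}{x}
  =\frac{\ell(x)}{x}-z(1-e^{-x})+\sum_{j\ge2}z^j\,\frac{x^{j-1}e^{-x}}{j!}
\]
against $\mu_\star$ gives $G_\star(z)=\sum_j\hat\pi_\star(j)z^j$, where
\begin{gather*}
  \hat\pi_\star(0)=\Psi_\star(1)\,,\qquad
  \hat\pi_\star(1)=1-\int(1-e^{-x})\,d\mu_\star(x)\,,\\
  \hat\pi_\star(j)=\int\frac{x^{j-1}e^{-x}}{j!}\,d\mu_\star(x)\quad\text{for }j\ge2\,.
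\end{gather*}
These numbers are nonnegative because $\mu_\star$ has mass less than one. Also $G_\star(1)=1$ and $G_\star'(1^-)=1-\Psi_\star'(0)=1$, so $\hat\pi_\star$ is a critical family-size distribution. By~\eqref{e:Psihat}, its branching mechanism is exactly $\Psi_\star$ on $[0,1]$. Since $h_k\tau_k=\tau_k^3$, Propositions~\ref{p:mech} and~\ref{p:conv} show that it is universal.

\smallskip
(ii) First let $p$ be critical with finite support. Its branching mechanism $\hat\Psi$ is a polynomial with $\hat\Psi(0)=\hat\Psi'(0)=0$, so $\tau_k^{-3}\hat\Psi(\tau_k^2q)=O(\tau_k)$ locally uniformly in $q$. For $0<\eps<1$, the mixture $(1-\eps)p+\eps\hat\pi_\star$ is critical and has branching mechanism $(1-\eps)\hat\Psi+\eps\Psi_\star$. Given $\Psi\in\M$, its rescaled mechanisms converge to $\Psi$ along the subsequence that Proposition~\ref{p:mech} provides for $\Psi/\eps$. So the mixture is universal by Proposition~\ref{p:conv}, and it tends to $p$ as $\eps\to0$.

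Now let $p$ be any distribution with mean at most one, and let $N\ge2$. Moving the mass above $N$ to $0$ gives a distribution $p_N$ with mean $m\le1$. With $\theta=(1-m)/(N-m)\le1/N$, the distribution $(1-\theta)p_N+\theta\delta_N$ is critical and has finite support. It tends to $p$ as $N\to\infty$, and (ii) follows.

\smallskip
(iii) By Fatou's lemma, it suffices to show that a distribution with mean in $(1,\infty]$ is never universal. For such a distribution there are $\lambda>1$ and $s_0\in(0,1)$ with $1-G(1-s)\ge\lambda s$ on $[0,s_0]$. As $G$ is nondecreasing, induction gives $1-G_n(1-s)\ge(\lambda^ns)\wedge s_0$ on $[0,1]$. Rescale by arbitrary $h,\tau\to0$, and take $n=\floor{1/\tau}$ and $s=1-e^{-h}$. Then $n\to\infty$ and $\floor{1/h}s\to1$, so
\[
  \E\,e^{-Y_1(1)}=G_n(1-s)^{\floor{1/h}}
  \le\exp\Bigl(-\floor{1/h}\bigl((\lambda^ns)\wedge s_0\bigr)\Bigr)\to0\,.
\]
Thus no finite process is a subsequential scaling limit.
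\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mech}]
1. We choose a dense sequence of mechanisms. Let $\M_c\subset\M$ consist of those for which $\alpha_0=\alpha_\infty=0$ and $\mu$ has compact support in $(0,\infty)$. Given $\Psi$ as in~\eqref{e:Psi}, the measure
\[
  \mu|_{[1/m,m]}+m\alpha_0\,\delta_{1/m}+\alpha_\infty\,\delta_m
\]
defines an element of $\M_c$. This element tends to $\Psi$ pointwise as $m\to\infty$, because $m^2\ell(q/m)\to q^2/2$ and $\ell(mq)/m\to q$. The functions are nondecreasing and the limit is continuous, so the convergence is locally uniform. Since $C([0,\infty))$ is separable and metrizable in this topology, some countable subset of $\M_c$ is dense in $\M$.

List this subset as $\Psi_1,\Psi_2,\dots$, with measures $\mu_1,\mu_2,\dots$, so that each element appears infinitely often. Replace $\Psi_j$ and $\mu_j$ by zero whenever $\int(1\vee x)\,d\mu_j(x)>j$. Each element is removed only finitely often, so every $\Psi\in\M$ is the limit of a subsequence of $(\Psi_j)$. Moreover, since $\ell(qx)/x\le(1\vee x)(q\wedge q^2)$,
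\begin{equation}\label{e:bound}
  \mu_j\bigl((0,\infty)\bigr)\le j\,,\qquad 0\le\Psi_j(q)\le j\,(q\wedge q^2)\,.
\end{equation}

\smallskip
2. Let $\tilde\mu_j$ be the image of $\mu_j$ under $x\mapsto x/\tau_j^2$, and put $\mu_\star=\sum_j\tau_j\tilde\mu_j$. Its mass is at most $\sum_jj2^{-j^2}<1$, and $\Psi_\star$ is the series~\eqref{e:intro}. Fix $k$ and write $r_j=\tau_j/\tau_k$. Then
\[
  \tau_k^{-3}\Psi_\star(\tau_k^2q)=\Psi_k(q)+\sum_{j\ne k}r_j^3\,\Psi_j(q/r_j^2)\,.
\]
By~\eqref{e:bound}, the $j$-th term of the sum is at most $j\min(r_jq,\,q^2/r_j)$. For $j\ne k$ we have $\min(r_j,1/r_j)=2^{-|j^2-k^2|}\le2^{-j-k}$. Since $\sum_jj2^{-j}=2$, it follows that
\begin{equation}\label{e:key}
  \boxed{\,0\le\tau_k^{-3}\Psi_\star(\tau_k^2q)-\Psi_k(q)\le2^{1-k}(q+q^2)\,}
  \qquad\text{for all }q\ge0\,.
\end{equation}
So the rescalings of $\Psi_\star$ have the same subsequential limits as $(\Psi_k)$, and these include all of $\M$.
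\end{proof}

\section{Universal critical CSBPs.}\label{s:CSBP}

The same function gives the precise form of Theorem~\ref{t:introCSBP}.

\begin{theorem}\label{t:CSBP}
There is an almost surely finite critical CSBP $Z_\star$ that is universal with the scales~\eqref{e:scales}. That is, with $b_k=4^{k^2}$ and $c_k=2^{k^2}$, every almost surely finite critical or subcritical CSBP is the limit, in finite-dimensional distributions, of a subsequence of the processes $b_k^{-1}Z_{\star,c_kt}(b_kx)$.
\end{theorem}

\begin{proof}
Let $Z_\star$ be the CSBP with branching mechanism $\Psi_\star\in\M$. It is critical because $\Psi_\star'(0)=0$, and it is universal by Propositions~\ref{p:mech} and~\ref{p:conv}.
\end{proof}

\begin{remark*}
By~\eqref{e:key}, any subsequence along which $\Psi_k\to\Psi$ serves for both $Z_\star$ and the Galton-Watson process with family-size distribution $\hat\pi_\star$. The two processes thus approach each target along the same subsequence and with the same scales.
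\end{remark*}

\end{document}
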